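\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Triangle Proof of the Converse for a\\ Bi-Variate Gaussian Source over a Gaussian MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two separate encoders describe the components of a bi-variate Gaussian
source over a Gaussian multiple-access channel. Lapidoth and Tinguely
found a necessary condition on the resulting mean squared errors and
deduced that uncoded transmission is optimal at low signal-to-noise
ratio (SNR).

We give a short proof of this condition, for all powers, correlations
and distortion pairs. The two estimation errors span a triangle. A
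change of variables bounds its area from below, and comparison with an
acute triangle bounds it from above. No rate-distortion theory is used
and no optimization problem is solved.
\end{abstract}

\section{Introduction}

We revisit the transmission of two correlated Gaussian sequences by two
power-limited encoders that share an additive Gaussian noise channel.
The main theorem of Lapidoth and Tinguely \cite[Theorem~1]{LT06} is an
explicit outer bound on the achievable distortions. In the symmetric
case it shows that uncoded transmission cannot be beaten below an SNR
threshold \cite[Corollary~3]{LT06}. We prove both statements from first
principles. The vector-quantizer inner bound \cite[Theorem~3]{LT06} is
a separate result and is not treated here.

The original proof \cite{LT06,LT10} bounds the correlation of the
channel inputs, applies the source-channel converse, and then computes
the rate-distortion function of the source. That computation reduces to
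Gaussian test channels and performs reverse waterfilling on a family of
rescaled sources. The other route known to us, due to Xiao and Luo
\cite{XL05}, maximizes a determinant under semidefinite constraints;
see \cite{SCC21,Chen26} for treatments by the Karush--Kuhn--Tucker
conditions. Tian, Chen, Diggavi and Shamai \cite{TCDS} certify uncoded
schemes in a wider setting through the equality conditions of an outer
bound.

Our contribution is to replace the rate-distortion computation by the
fact that the angles of a triangle sum to $\pi$. Of the constraints on
the errors we keep only three lengths, and we compare the error
triangle with the triangle having those sides. We have not seen this
step in the literature. The three lemmas that we use are known in
substance, and each is proved in a few lines. Lemma~\ref{lem:corr} is
Gebelein's inequality \cite{Geb41}, which is usually extended to blocks
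by Witsenhausen's tensorization \cite{Wit75}. We prove it directly for
blocks, borrowing the idea that Lipschitz contraction gives a spectral
gap (see, e.g., \cite{Oll09}). Lemma~\ref{lem:area} is the classical
maximum-entropy converse, as in Goblick's result \cite{Gob65}, recast
as a change of variables. Lemma~\ref{lem:tri} is a competition problem
\cite{Put04}.

\section{Problem Statement}

Capital letters $S_i,X_i,Y,Z$ denote random vectors in $\R^n$. The $n$
coordinate pairs of the source $(S_1,S_2)$ are IID zero-mean Gaussian,
with variances $\sigma_1^2,\sigma_2^2>0$ and correlation coefficient
$\rho$. A code consists of measurable encoders $X_i=f_i(S_i)$ and
decoders $\hat S_i=\phi_i(Y)$, $i=1,2$, where
\[
Y=X_1+X_2+Z .
\]
The noise $Z$ is independent of the source and has IID
$\mathcal N(0,N)$ coordinates, $N>0$. We write
\[
\ip{U}{V}=\frac1n\,\Ex[U^{\mathsf T}V],\qquad \|U\|^2=\ip{U}{U}.
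\]

\begin{dfn}
Given powers $P_1,P_2>0$, the pair $(D_1,D_2)$ is \emph{achievable} if
some sequence of codes satisfies $\|X_i\|^2\le P_i$ and
\[
\limsup_{n\to\infty}\|S_i-\hat S_i\|^2\le D_i,\qquad i=1,2 .
\]
\end{dfn}

The \emph{symmetric case} has equal source variances and $P_1=P_2=P$.
There $D^*$ denotes the infimum of all $D$ for which $(D,D)$ is
achievable.

\section{Preliminary Remarks}

\begin{enumerate}
\item Rescaling the components, and negating one if necessary, gives
$\sigma_1^2=\sigma_2^2=1$ and $\rho\in[0,1]$. We assume this
throughout; for general variances, read $D_i/\sigma_i^2$ for $D_i$. We
also take $\Ex X_i=0$, since removing the means saves power and the
receiver can add them back.

\item Conditional expectation given $Y$ is an orthogonal projection.
Hence the error map $V\mapsto V-\Ex[V|Y]$ is linear and does not
increase norms, and the best decoders have errors
\[
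E_i=S_i-\Ex[S_i|Y],\qquad \|E_i\|\le 1 .
\]
A distortion above $1$ may therefore be replaced by $1$. After
relabeling the users, $0\le D_1\le D_2\le1$.

\item Two random vectors $U,V$ of finite norm lie in a Euclidean plane,
where they span a parallelogram of area
\[
A(U,V)=\sqrt{\|U\|^2\|V\|^2-\ip{U}{V}^2}\le\|U\|\,\|V\| .
\]
For scalars $s,t$ we have $A(U,sU+tV)=|t|\,A(U,V)$.
\end{enumerate}

\section{Main Results}

Put
\[
Q=P_1+P_2+2\rho\sqrt{P_1P_2},\qquad c_i=\sqrt{1-D_i}.
\]
For $0\le D_1\le D_2\le 1$ define $\Delta=\Delta(D_1,D_2)$ as follows.
\begin{enumerate}
\item[(i)] If $c_2>\rho c_1$ and $c_1c_2\ge\rho$, then
\[
\Delta=\frac{D_1D_2}{1-\rho^2}.
\]
\item[(ii)] If $c_2>\rho c_1$ and $c_1c_2<\rho$, then
\[
\Delta=\frac{D_1D_2-(\rho-c_1c_2)^2}{1-\rho^2}.
\]
\item[(iii)] If $c_2\le\rho c_1$, then $\Delta=D_1$.
\end{enumerate}
Only (iii) occurs when $\rho=1$. The function $\Delta$ is continuous,
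because (i) and (ii) agree when $c_1c_2=\rho$, and (ii) gives $D_1$
when $c_2=\rho c_1$.

\begin{thm}[Lapidoth and Tinguely]\label{thm:main}
If $(D_1,D_2)$ is achievable, then
\begin{equation}\label{eq:main}
\Delta(D_1,D_2)\ \ge\ \frac{N}{Q+N}.
\end{equation}
\end{thm}

\noindent\textbf{Note:} The function $R(D_1,D_2)$ of
\cite[Theorem~1]{LT06} equals $-\frac12\log_2\Delta$, so
\eqref{eq:main} is the condition $R\le\frac12\log_2(1+Q/N)$ stated
there. The regions match, since $c_1c_2\ge\rho$ means
$(1-D_1)D_2\le 1-\rho^2-D_1$, and $c_2\le\rho c_1$ means
$D_2\ge1-\rho^2+\rho^2D_1$. The formulas in \cite{LT06} presuppose the
ordering $D_1\le D_2$; the journal version \cite{LT10} lists the mirror
image of region (iii) explicitly.

\begin{cor}\label{cor:lower}
In the symmetric case,
\[
D^*\ge
\begin{cases}
\dfrac{(1-\rho^2)P+N}{2(1+\rho)P+N} & \text{if }(1-\rho^2)P\le\rho N,\\[4mm]
\sqrt{\dfrac{(1-\rho^2)N}{2(1+\rho)P+N}} & \text{otherwise.}
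\end{cases}
\]
\end{cor}

\begin{cor}\label{cor:uncoded}
In the symmetric case with $(1-\rho^2)P\le\rho N$, uncoded transmission
is optimal, and
\[
D^*=\frac{(1-\rho^2)P+N}{2(1+\rho)P+N}.
\]
\end{cor}

\section{Derivations}

We first bound the correlation between the inputs, and hence the
received power.

\begin{lem}\label{lem:corr}
Every code satisfies $\ip{X_1}{X_2}\le\rho\,\|X_1\|\,\|X_2\|$.
\end{lem}

\begin{IEEEproof}
Let $G,G',G''$ be independent standard Gaussian vectors in $\R^n$. For
$h:\R^n\to\R^n$ write $\|h\|=\|h(G)\|$, and for $0\le r\le1$ put
\[
h_r(x)=\Ex\,h\bigl(rx+\sqrt{1-r^2}\,G'\bigr).
\]
Since $\Ex[h(S_1)|S_2]=h_\rho(S_2)$, by Cauchy--Schwarz it suffices to
show that $\|h_\rho\|\le\rho\|h\|$ whenever $\Ex\,h(G)=0$. The map
$h\mapsto h_\rho$ is a linear contraction and Lipschitz functions are
dense in $L^2$, so we may assume that $h$ is $L$-Lipschitz for some
$L$. Then $h_r$ is $rL$-Lipschitz and has mean zero, whence
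\[
\|h_r\|^2=\tfrac12\|h_r(G)-h_r(G')\|^2\le r^2L^2 .
\]
Thus $h_0=0$, and $\kappa=\sup_{0<r\le1}\|h_r\|/r$ is finite.

The standard Gaussian vectors $U=rG+\sqrt{1-r^2}\,G'$ and
$V=rG+\sqrt{1-r^2}\,G''$ are independent given $G$ and have correlation
$r^2$. Conditioning first on $G$ and then on $V$,
\[
\|h_r\|^2=\ip{h(U)}{h(V)}=\ip{h_{r^2}(V)}{h(V)}\le\kappa r^2\|h\| .
\]
So $\kappa^2\le\kappa\|h\|$, and therefore $\kappa\le\|h\|$.
\end{IEEEproof}

Next we bound the area spanned by the errors from below. Write
\[
S_2=\rho S_1+\sqrt{1-\rho^2}\,W ,
\]
where $W$ is a standard Gaussian vector independent of $(S_1,Z)$. (If
$\rho=1$, adjoin such a vector.) Let $F=W-\Ex[W|Y]$.

\begin{lem}\label{lem:area}
Every code satisfies $A(E_1,F)\,\|Y\|\ge\sqrt N$.
\end{lem}

\begin{IEEEproof}
Choose $\beta$ so that $H=F-\beta E_1$ is orthogonal to $E_1$. Then
$A(E_1,F)=\|E_1\|\,\|H\|$. Each arrow in
\[
(S_1,W,Z)\to(S_1,W,Y)\to(E_1,W,Y)\to(E_1,H,Y)
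\]
adds to one vector a measurable function of the other two. By Fubini's
theorem, the composite map $\Phi$ preserves Lebesgue measure on
$\R^{3n}$. In particular $(E_1,H,Y)$ has a density, so its three norms
are positive.

Let $p$ be the density of $(S_1,W,Z)$. Let $q$ be the zero-mean
Gaussian density on $\R^{3n}$ with independent coordinates, whose
variances on the three blocks are $\|E_1\|^2$, $\|H\|^2$ and $\|Y\|^2$.
Then
\[
\Ex\,\frac{q(E_1,H,Y)}{p(S_1,W,Z)}=\int q\circ\Phi=\int q=1 .
\]
The quadratic exponents of $p$ and $q$ both have expectation $-3n/2$,
so Jensen's inequality gives
\[
0\ge\Ex\ln\frac{q(E_1,H,Y)}{p(S_1,W,Z)}
=n\ln\frac{\sqrt N}{\|E_1\|\,\|H\|\,\|Y\|},
\]
which is the claim.
\end{IEEEproof}

The upper bound on the area comes from plane geometry.

\begin{lem}\label{lem:tri}
If the sides of a triangle $T$ are no longer than the corresponding
sides of an acute triangle $T^*$, then the area of $T$ is at most that
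of $T^*$.
\end{lem}

\begin{IEEEproof}
We may assume that $T$ is nondegenerate. Both angle sums are $\pi$, so
some angle $\gamma$ of $T$ is at most the corresponding angle
$\gamma^*<\pi/2$ of $T^*$. With $a,b$ and $a^*,b^*$ the adjacent sides,
$\frac12ab\sin\gamma\le\frac12a^*b^*\sin\gamma^*$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove \eqref{eq:main} when a single code has
$\|E_i\|^2\le D_i$ for $i=1,2$. Indeed, for an achievable pair we can
apply this to $\min\{D_i+\varepsilon,1\}$ and let
$\varepsilon\downarrow0$, using the continuity of $\Delta$.

Lemma~\ref{lem:corr} gives $\|Y\|^2\le Q+N$, so Lemma~\ref{lem:area}
gives
\[
A(E_1,F)^2\ge\frac{N}{Q+N}.
\]
It remains to show that $A(E_1,F)^2\le\Delta$. Since $\|F\|\le\|W\|=1$,
we have $A(E_1,F)^2\le D_1$, which settles case (iii).

In the other two cases $\rho<1$ and $c_1\ge c_2>0$. Linearity of the
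error map gives $E_2=\rho E_1+\sqrt{1-\rho^2}\,F$, so
\[
A(E_1,F)^2=\frac{A(E_1,E_2)^2}{1-\rho^2}.
\]
The bound $A(E_1,E_2)^2\le D_1D_2$ now settles case (i).

In case (ii), let $T$ be the triangle with vertices $0$, $c_2E_1$ and
$c_1E_2$. Its third side $c_2E_1-c_1E_2$ is the error in estimating
$c_2S_1-c_1S_2$, and so is no longer than that vector. Hence the sides
of $T$ are at most $u,v,w$, where
\[
u^2=c_2^2D_1,\quad v^2=c_1^2D_2,\quad w^2=c_1^2+c_2^2-2\rho c_1c_2 .
\]
Substituting $D_i=1-c_i^2$, we find
\begin{align*}
u^2+v^2-w^2&=2c_1c_2(\rho-c_1c_2),\\
u^2+w^2-v^2&=2c_2(c_2-\rho c_1),\\
v^2+w^2-u^2&=2c_1(c_1-\rho c_2).
\end{align*}
All three are positive in case (ii), so $u,v,w$ are the sides of an
acute triangle $T^*$. By Lemma~\ref{lem:tri} and the law of cosines,
\begin{align*}
c_1^2c_2^2\,A(E_1,E_2)^2&=4\,\mathrm{area}(T)^2\le4\,\mathrm{area}(T^*)^2\\
&=u^2v^2-\tfrac14(u^2+v^2-w^2)^2\\
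&=c_1^2c_2^2\bigl(D_1D_2-(\rho-c_1c_2)^2\bigr).
\end{align*}
Dividing by $c_1^2c_2^2(1-\rho^2)$ gives $A(E_1,F)^2\le\Delta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollaries~\ref{cor:lower} and~\ref{cor:uncoded}]
Here $Q=2(1+\rho)P$, and
\[
\Delta(D,D)=
\begin{cases}
D^2/(1-\rho^2) & \text{if }0\le D<1-\rho,\\
(2D-1+\rho)/(1+\rho) & \text{if }1-\rho\le D\le1 .
\end{cases}
\]
This is increasing in $D$ and equals $(1-\rho)/(1+\rho)$ at $D=1-\rho$.
The ratio $N/(Q+N)$ is at least this value exactly when
$(1-\rho^2)P\le\rho N$. Solving \eqref{eq:main} for $D$ on each branch
gives Corollary~\ref{cor:lower}.

With the uncoded inputs $X_i=\sqrt P\,S_i$ we have $\|Y\|^2=Q+N$ and
$\ip{S_i}{Y}=(1+\rho)\sqrt P$. The best multiple of $Y$ thus estimates
$S_i$ with distortion
\[
1-\frac{(1+\rho)^2P}{Q+N}=\frac{(1-\rho^2)P+N}{2(1+\rho)P+N}.
\]
This meets the lower bound when $(1-\rho^2)P\le\rho N$, which proves
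Corollary~\ref{cor:uncoded}.
\end{IEEEproof}

\noindent\textbf{Note:} The triangle also explains the three regions.
Region (ii) is where $T^*$ is acute, and its borders with (i) and (iii)
are where one of the angles becomes right. In the symmetric case the
border with (i) is $D=1-\rho$, which is the distortion of uncoded
transmission at the SNR threshold.

\end{document}
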